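\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{Existence of generalized Weyl solutions and balanced black rings\\ in $d=5$ Einstein-Gauss-Bonnet theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the asymptotically flat, non-extremal black hole solutions of five-dimensional vacuum gravity with three commuting Killing vectors extend to exact solutions of Einstein-Gauss-Bonnet theory at small coupling. The rod structure and the rotation are arbitrary, and conical singularities are allowed. The solutions depend analytically on the coupling, the rod lengths and the angular momenta of the horizons. This establishes, at small coupling, the existence of the static black rings found numerically by Kleihaus, Kunz and Radu. It also gives regular black holes near every non-extremal Myers-Perry solution, and regular balanced black rings near every Emparan-Reall and every non-extremal Pomeransky-Sen'kov ring. For static and singly spinning rings we obtain the first order thermodynamics in closed form. A small positive coupling lowers the conical excess of the static ring at fixed mass and temperature, and it lowers the minimal spin of the balanced ring.
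\end{abstract}

\section{Introduction}

Vacuum gravity in five dimensions has many more stationary black holes than in four. Besides the Myers-Perry solution \cite{MP} there are black rings with one or two spins \cite{ER,PS} and composite objects such as the black Saturn \cite{EF}. All of them have three commuting Killing vectors and are described by a rod structure \cite{ERWeyl,Harmark}. In this class the Einstein equations reduce to a harmonic map equation, on which the known uniqueness and existence theorems rest \cite{HY,KWY}.

No such reduction is known once the Gauss-Bonnet (GB) term is added to the action. Beyond the spherical black hole \cite{BD}, our knowledge of asymptotically flat black holes in Einstein-Gauss-Bonnet (EGB) theory comes mainly from numerics and from formal expansions. Kleihaus, Kunz and Radu \cite{KKR} proposed that the rod structure remains meaningful in this theory and that all solutions of Einstein gravity have EGB counterparts. They gave numerical evidence for static black rings, and observed that the GB term reduces their conical excess. Later they constructed singly spinning balanced rings numerically, some of them with less spin than Einstein gravity permits \cite{KKR23}. Spherical black holes with equal spins were found numerically in \cite{BR}. On the analytic side there are black rings in the $1/d$ expansion \cite{CLZ}, low order corrections to the Myers-Perry solution \cite{MLL,Laporte}, and a perturbative uniqueness result for regular static black holes \cite{SS}. To our knowledge, the existence of an EGB black ring has not been proved, and doubly spinning rings have not been constructed even numerically.

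In this paper we prove the proposal of \cite{KKR} for non-extremal solutions and small coupling. Theorem~\ref{main} applies to any rod structure, any number of horizons and any rotation. It needs neither an explicit form of the vacuum solution nor an assumption about its zero modes. As applications we obtain static, singly spinning and doubly spinning EGB black rings. We then derive closed formulae for the reduction of the conical excess and of the minimal spin. The range of the coupling depends on the vacuum solution and is not explicit, so we do not determine the maximal coupling seen in \cite{KKR}.

The proof uses several known ideas. The harmonic gauge makes the stationary problem elliptic even when there are ergoregions \cite{AKW}, and in Einstein gravity it has no spurious solutions \cite{FW}. The maximum principle for harmonic maps is the one used in \cite{Weinstein,HY}. We combine them by treating the surface gravities, angular velocities and cone angles as unknowns, and prescribing instead the rod lengths and angular momenta. The two sets have the same number of elements. The linearized problem then has index zero, and the maximum principle shows that it has no kernel. A similar use of infinitesimal rigidity is familiar for hyperbolic cone manifolds \cite{HK}.

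Section 2 sets up the framework and Section 3 collects what we need from Einstein gravity. Section 4 contains the existence theorem and its proof. Black rings are discussed in Section 5, and Section 6 lists some open questions. Appendix A contains the elliptic theory, and Appendix B the curvature of the vacuum ring.

\section{The general framework}

\subsection{The field equations}

We set Newton's constant to one and take the action
\begin{equation}
I=\frac1{16\pi}\int d^5x\sqrt{-g}\,(R+\alpha L_{\rm GB}),\qquad
L_{\rm GB}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}.
\end{equation}
The coupling $\alpha$, called $\alpha'$ in \cite{KKR}, may have either sign. The field equations are
\begin{equation}\label{egb}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\alpha H_{\mu\nu}=0 ,
\end{equation}
where
\[
H_{\mu\nu}=2\big(RR_{\mu\nu}-2R_{\mu\rho}R^\rho{}_\nu-2R_{\mu\rho\nu\sigma}R^{\rho\sigma}+R_{\mu\rho\sigma\lambda}R_\nu{}^{\rho\sigma\lambda}\big)-\tfrac12g_{\mu\nu}L_{\rm GB}.
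\]
The existence proof uses only that $H_{\mu\nu}$ is quadratic in the curvature and identically conserved.

\subsection{The rod structure and the regularity conditions}

We consider line elements
\begin{equation}\label{ansatz}
ds^2=\gamma+G_{AB}\,d\phi^Ad\phi^B,\qquad \phi^A=(t,\psi,\varphi).
\end{equation}
Here $\psi,\varphi$ have period $2\pi$, $\gamma$ is a Riemannian metric on a surface $B$, and $G_{AB}$ is a matrix of functions on $B$ which is Lorentzian in the interior. A tensor is called \emph{invariant} if it is preserved by the translations of the $\phi^A$ and by the simultaneous reflection $\phi^A\to-\phi^A$. Thus an invariant one-form is a one-form on $B$, and an invariant symmetric tensor has the block form (\ref{ansatz}).

The surface $B$ is homeomorphic to a closed half-plane. Its boundary consists of rods $I_0,\dots,I_{n+1}$, and consecutive rods meet at corners. The rods $I_1,\dots,I_n$ are finite, and $m\ge1$ of them are horizons. Each rod carries a constant vector
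\begin{equation}\label{rodvec}
v_i=\frac{\eta_i}{\beta_i}\quad\text{(axis)},\qquad
v_i=\frac1{\kappa_i}\big(\partial_t+\Omega_i^\psi\partial_\psi+\Omega_i^\varphi\partial_\varphi\big)\quad\text{(horizon)} ,
\end{equation}
where $\beta_i,\kappa_i>0$ and the direction $\eta_i$ is a primitive integer combination of $\partial_\psi,\partial_\varphi$. We require that $v_0=\partial_\psi$ and $v_{n+1}=\partial_\varphi$, that adjacent vectors are independent, and that no two horizons are adjacent.

Near an inner point of a rod, $B$ has coordinates $(x_1,y)$, and near a corner it has coordinates $(x_1,x_2)$. The $x_j\ge0$ vanish on the rods. Changes of chart extend smoothly to $x_j<0$ and commute with the reflections in the rods.

In such a chart, complete the one or two rod vectors to a basis of Killing vectors, and let $(\theta_j,s^k)$ be the dual linear combinations of the $\phi^A$. Put $\vartheta_j=\theta_j$ for an axis and $\vartheta_j=i\theta_j$ for a horizon. Regard $\vartheta_j$ as a real angle of period $2\pi$, and set $w_j=x_je^{i\vartheta_j}$. The components of an invariant tensor in the coordinates $({\rm Re}\,w_j,{\rm Im}\,w_j,y,s^k)$ are called its \emph{Cartesian components}. They may be complex near a horizon. Since the original components do not depend on $\theta_j$, this Wick rotation is only a constant linear substitution. It requires no analyticity and commutes with all tensor operations.

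\begin{definition}\label{def}
A metric (\ref{ansatz}) is a \emph{rod metric} if the following hold.
\begin{enumerate}
\item[(i)] Its Cartesian components are smooth and non-degenerate up to $w_j=0$.
\item[(ii)] Outside a compact set, $B$ is covered by a chart with $w_1=x_1e^{i\psi}$, $w_2=x_2e^{i\varphi}$, $s=t$ and $r=|w|$ large. There the Cartesian components differ from the Minkowski ones by $O(r^{-3/2})$, and each derivative improves the decay by one power of $r$.
\item[(iii)] The slices $t={\rm const}$ are spacelike, up to and including the rods.
\end{enumerate}
\end{definition}

Condition (i) can be made explicit. A smooth function of charge $k\ge0$ under rotations of $w_j$ is $w_j^k$ times a smooth function of $|w_j|^2$. Expanding in $dw_j,d\bar w_j$ therefore gives the following \emph{normal form}. An invariant symmetric tensor is smooth exactly when it is a combination, with coefficients smooth in $x_j^2$ and $y$, of
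\begin{equation}\label{normal}
dx_j^2+x_j^2d\vartheta_j^2,\qquad
\text{products of two of }\{x_jdx_j,\,dy\},\qquad
\text{products of two of }\{x_j^2d\theta_j,\,ds^k\}.
\end{equation}
At infinity, Taylor's formula shows that each factor $x_jdx_j$ or $x_j^2d\theta_j$ improves the decay of its coefficient by one power of $r$.

At a horizon, all the tensors (\ref{normal}) are smooth in the Kruskal coordinates $x_j\cosh\theta_j$, $x_j\sinh\theta_j$. Hence a horizon rod is a smooth bifurcate Killing horizon with surface gravity $\kappa_i$ and angular velocities $\Omega_i^a$. An axis has cone angle $2\pi\beta_i$, so its conical excess is $2\pi(\beta_i-1)$. We call the metric \emph{balanced} if all $\beta_i=1$.

\subsection{The parameters of a solution}

With $W=\sqrt{-\det G}$ and $\phi^a=(\psi,\varphi)$, we write
\begin{equation}
ds^2=\gamma-\frac{W^2}{\det f}dt^2+f_{ab}(d\phi^a+\omega^adt)(d\phi^b+\omega^bdt),\qquad
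\tau_a=\frac{\det f}{W}f_{ab}*\!d\omega^b ,
\end{equation}
where $*$ is the Hodge operator of $\gamma$. The $\tau_a$ are the twist forms. We define
\begin{equation}\label{lJ}
\ell_i=\int_{I_i}*dW\quad\text{(finite rods)},\qquad J_{ia}=\frac\pi4\int_{I_i}\tau_a\quad\text{(horizons)},
\end{equation}
with the orientation for which $\ell_i>0$. In Einstein gravity $\ell_i$ is the usual rod length. Up to a sign convention, $J_{ia}$ is the Komar integral of $\partial/\partial\phi^a$ over the bifurcation surface. Both are integrals over compact sets of analytic expressions in the Cartesian components and their first derivatives.

There are $n+2m$ numbers $(\ell,J)$. The collection
\begin{equation}
p=(\beta_i,\kappa_i,\Omega_i^a)
\end{equation}
attached to the finite rods also has $(n-m)+3m=n+2m$ entries.

To describe the behaviour near the rods, we use in each chart a basis of rotational Killing vectors which contains the directions of the axes in that chart. Put $u_a=x_j$ if the $a$-th basis vector vanishes at $x_j=0$, and $u_a=1$ otherwise. Put $u_0=x_j$ if $x_j=0$ is a horizon, and $u_0=1$ if the chart meets no horizon.

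\begin{lemma}\label{near}
For a rod metric the quantities
\begin{equation}\label{three}
\frac{W}{u_0u_1u_2},\qquad \frac{f_{ab}}{u_au_b},\qquad \frac{\tau_a}{u_1u_2u_a^2}
\end{equation}
are smooth up to the boundary of $B$. The first is positive and the second is positive definite. At infinity they are $1+O(r^{-3/2})$, $\delta_{ab}+O(r^{-3/2})$ and $O(r^{-7/2})$. In a smooth family of rod metrics with fixed axis directions they depend smoothly on the parameter, and their variations have the same decay.
\end{lemma}

\begin{proof}
The statements about $W$ and $f$ follow from (\ref{normal}), non-degeneracy and (iii). The normal form also shows that the matrix $f_{ab}/u_a^2$ is smooth. Its determinant $\det f/(u_1u_2)^2$ is positive. Let $K=\partial_t+\Omega^a\partial_a$ generate the horizon in the chart, with $\Omega^a=0$ if there is none. By (\ref{normal}),
\[
f_{ab}(\omega^b+\Omega^b)=G(K,\partial_a)=u_0^2u_a^2\times\text{smooth}.
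\]
Hence $\omega^b+\Omega^b$ is $u_0^2$ times a smooth function, and $d\omega^b/u_0$ is smooth. At infinity the same equation gives $\omega^b=O(r^{-5/2})$ and $d\omega^b=O(r^{-7/2})$. This proves the claim for $\tau_a$. Every step is smooth in parameters.
\end{proof}

We shall use the following consequence. Suppose that functions $\chi_a$ vanish on all axes and that $d\chi_a$ obeys the bounds found for $\tau_a$. Integration along a coordinate line from the nearest axis gives
\begin{equation}\label{chi}
\frac{\chi_a}{u_1u_2u_a}\ \text{ is locally bounded, and is } O(r^{-3/2})\text{ at infinity}.
\end{equation}

\section{The solutions in $d=5$ Einstein gravity}

\subsection{The Weyl coordinates and the harmonic map}

Let $g_0$ be a Ricci-flat rod metric. The equation $R^A{}_A=0$ says that $W$ is harmonic for $\gamma$. Hence $*dW=dz$ for a function $z$, and $\zeta=z+iW$ is a conformal map to the upper half-plane. It is proper, since $|\zeta|\sim r^2/2$. It is injective on the boundary, since $dW\ne0$ there except at the corners. So it has degree one, and $(W,z)$ are global coordinates. At a corner $z=z_j$, the function $\zeta-z_j$ has a double zero in the coordinates $(x_1,x_2)$.

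We regard $(W,z)$ as cylindrical coordinates on an auxiliary flat $\R^3$. For an invariant function, $\Box u=0$ is then the Laplace equation on $\R^3$ minus the $z$-axis. A line is removable for locally bounded harmonic and subharmonic functions on $\R^3$. The maximum principle and Liouville's theorem therefore give, for functions which are bounded on bounded sets:
\begin{itemize}
\item[(M1)] a non-negative function which is subharmonic off the axis and tends to zero at infinity vanishes;
\item[(M2)] a function which is harmonic off the axis and is $o(|\zeta|)$ is constant.
\end{itemize}

The remaining Einstein equations take a well-known form \cite{Maison,HY}. The twist forms are closed, $\tau_a=d\chi_a$. The pair $(f_{ab},\chi_a)$ is a harmonic map from $\R^3$ minus the axis to $SL(3,\R)/SO(3)$, with the non-positively curved metric
\begin{equation}\label{target}
({\rm tr}\,f^{-1}df)^2+{\rm tr}\,(f^{-1}df)^2+\frac{2f^{ab}d\chi_ad\chi_b}{\det f}.
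\end{equation}
Finally $\gamma=e^{2\sigma}(dW^2+dz^2)$, and the trace-free part of the equations along $B$ expresses $d\sigma$ in terms of $G_{AB}(W,z)$.

Two Ricci-flat rod metrics with the same sequence of horizons and axis directions, and the same $(\ell,J)$, are isometric. This is the theorem of Hollands and Yazadjiev \cite{HY}, whose proof is not affected by cone angles. Indeed, by Lemma~\ref{near} and (\ref{chi}) the distance between the two harmonic maps is bounded and decays. Its square is subharmonic, so (M1) applies.

\subsection{The explicit solutions}

For an explicit metric, the usual computation of the rod structure verifies (\ref{normal}). Suppose that $\gamma$ and $G_{AB}$ are smooth and reflection symmetric in the $x_j$, that $G(v_j,\cdot)=0$ on the rod, and that $G(v_j,v_j)/(x_j^2\gamma_{jj})\to\pm1$ there. Taylor's formula then gives the normal form. In this way the non-extremal Myers-Perry solutions are rod metrics, with no finite axis. So are the asymptotically flat generalized Weyl black holes of \cite{ERWeyl}, for which $x_1,x_2$ are the real and imaginary parts of a square root of $2(\zeta-z_j)$.

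The singly spinning ring is \cite{ER,ERrev}
\begin{align}
ds^2={}&-\frac{F(y)}{F(x)}\Big(dt-CR\,\frac{1+y}{F(y)}d\tilde\varphi\Big)^2\nonumber\\
&+\frac{R^2F(x)}{(x-y)^2}\Big[-\frac{Q(y)}{F(y)}d\tilde\varphi^2-\frac{dy^2}{Q(y)}+\frac{dx^2}{Q(x)}+\frac{Q(x)}{F(x)}d\tilde\psi^2\Big],\label{ring}
\end{align}
where
\[
F(x)=1+\lambda x,\qquad Q(x)=(1-x^2)(1+cx),\qquad C^2=\lambda(\lambda-c)\frac{1+\lambda}{1-\lambda},\qquad 0<c\le\lambda<1 .
\]
The ranges are $|x|\le1$ and $-1/c\le y\le-1$, and $\tilde\psi,\tilde\varphi$ have period $2\pi\sqrt{1-\lambda}/(1-c)$. The only finite axis is the disk $x=1$.

The static ring has $\lambda=c$. In the notation of \cite{KKR} its rod lengths are $2a$ and $b-a$, with $c=a/b$. Its cone angle, mass and temperature obey
\begin{equation}\label{static0}
\beta^2=\frac{1+c}{1-c},\qquad M=\frac{3}{32\pi T^2}\frac{\beta^2}{\beta^2-1}.
\end{equation}
The balanced ring has $\lambda=2c/(1+c^2)$. With $\cJ$ its angular momentum,
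\begin{equation}\label{bal0}
\frac\Omega T=\frac{4\pi c}{\sqrt{1-c^2}},\qquad \Omega\cJ=\frac{1+c}3M,\qquad
j^2\equiv\frac{27\pi}{32}\frac{\cJ^2}{M^3}=\frac{(1+c)^3}{8c}.
\end{equation}

A compact form of the unbalanced doubly spinning ring was given by Chen, Hong and Teo \cite{CHT}. It depends on a scale and on parameters $0\le\nu<c\le\lambda<1$, where $c$ is their $\mu$, and it reduces to (\ref{ring}) at $\nu=0$. Its components are rational in $x,y$. It is asymptotically flat, and it is non-singular on and outside the horizon except for a cone along the disk, with
\begin{equation}\label{betaPS}
\beta=\frac{1+c}{1-c}\sqrt{\frac{(1-\lambda)(1+\nu)\,\Xi_+}{(1+\lambda)(1-\nu)\,\Xi_-}},\qquad
\Xi_\pm=c-\lambda c^2\pm\nu(c-\lambda)>0
\end{equation}
(eq.~(3.7) of \cite{CHT}). At $\lambda=2c/(1+c^2)$ one has $\beta=1$ and recovers the Pomeransky-Sen'kov ring. Condition (iii) holds there \cite{CS}. It is an open condition, so it also holds for nearby $\lambda$.

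\section{The solutions in EGB theory}

\subsection{The existence theorem}

\begin{theorem}\label{main}
Let $g_0$ be a Ricci-flat rod metric with parameters $(\ell^0,J^0)$. For all $(\alpha,\ell,J)$ in a neighbourhood of $(0,\ell^0,J^0)$ there is a rod metric $g(\alpha,\ell,J)$ with the following properties.
\begin{enumerate}
\item[(a)] It solves the EGB equations (\ref{egb}), has the same sequence of horizons and axis directions as $g_0$, and has parameters $(\ell,J)$. Moreover $g(0,\ell^0,J^0)=g_0$.
\item[(b)] The metric, its cone angles, its surface gravities and its angular velocities are real-analytic in $(\alpha,\ell,J)$. In particular, the perturbation series in $\alpha$ converges.
\item[(c)] It is the only solution near $g_0$ with these data in the gauge $\xi=0$ defined below.
\item[(d)] If $\psi\to-\psi$ is an isometry of $g_0$ and all $J_{i\psi}=0$, then it is an isometry of $g$. The same holds for $\varphi$.
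\end{enumerate}
\end{theorem}

Analyticity and nearness refer to the variables $(p,h)$, which we now introduce.

\subsection{The gauge-fixed equations}

Fix a finite atlas. Let $C^k_\tau$ be the Banach space of real invariant tensors whose Cartesian components are of H\"older class $C^{k,1/2}$ and decay like $r^{-\tau}$, with the usual scale-invariant weighted norm. The Cartesian components are those defined by the rod vectors $v_i$ of $g_0$, which correspond to $p=p_0$.

A change of $p$ changes the meaning of smoothness, so we must compare tensors that belong to different rod vectors. For each finite rod, choose a smooth compactly supported function $\varpi^i$ on $B$, with values in the dual of the space of Killing vectors, such that $\varpi^i(v_j)=\delta^i_j$ near $I_j$ for every $j$. This is possible locally because adjacent rod vectors are independent, and globally by a partition of unity. Define
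\begin{equation}
A_p=1+\sum_{i=1}^n\big(v_i(p)-v_i\big)\otimes\varpi^i ,
\end{equation}
acting as the identity on vectors tangent to $B$. Near $I_j$ it maps $v_j$ to $v_j(p)$.

Use the Cartesian coordinates of $p_0$ in the source of $A_p$ and those of $p$ in its target. Near the rods, $A_p$ then fixes $\partial/\partial w_j$, $\partial/\partial\bar w_j$ and $\partial/\partial y$. It maps $\partial/\partial s^k$ to a smooth combination of the $\partial/\partial s^l$ and $\partial/\partial\vartheta_j$. So $A_p$ is a smooth matrix, analytic in $p$, invertible for $p$ near $p_0$, and equal to the identity near infinity. We write $S_p$ for the tensor obtained from $S$ by applying this pointwise isomorphism.

For $p$ near $p_0$ and a small symmetric tensor $h\in C^3_{3/2}$, put
\begin{equation}
g=(g_0+h)_p,\qquad \bar g=(g_0)_p,\qquad
\xi^\mu=g^{\rho\sigma}\big(\Gamma^\mu_{\rho\sigma}[g]-\Gamma^\mu_{\rho\sigma}[\bar g]\big).
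\end{equation}
Following \cite{AKW}, we replace (\ref{egb}) by
\begin{equation}\label{fixed}
\cE_{\mu\nu}\equiv R_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)}+\alpha\big(H_{\mu\nu}-\tfrac13g_{\mu\nu}H^\rho{}_\rho\big)=0 .
\end{equation}
For $\xi=0$ this is the trace reverse of (\ref{egb}).

We transport $\cE$ back with $A_p^{-1}$. In each chart it is a polynomial in the Cartesian components of $g$ and $\bar g$, their inverses, and their first two derivatives. Hence
\begin{equation}\label{map}
(\alpha,p,h)\longmapsto(\cE,\ell,J)\in C^1_{7/2}\times\R^{n+2m}
\end{equation}
is real-analytic near $(0,p_0,0)$, where it takes the value $(0,\ell^0,J^0)$. At that point the derivative of $\cE$ with respect to $h$ is $-\frac12P$, where
\[
(Ph)_{\mu\nu}=\Box h_{\mu\nu}+2R_{\mu\rho\nu\sigma}h^{\rho\sigma}.
\]

\subsection{The linearized problem}

All operators in this subsection are those of $g_0$. The first lemma is proved in Appendix A.

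\begin{lemma}\label{index}
The operator $P$ on invariant symmetric tensors and the operator $\Box$ on invariant one-forms are Fredholm of index zero from $C^{k+2}_{3/2}$ to $C^k_{7/2}$, for every $k\ge0$. If the image of an element lies in $C^k_{7/2}$ for all $k$, then the element lies in $C^k_{3/2}$ for all $k$.
\end{lemma}

The second is a linear counterpart of the result of \cite{FW}.

\begin{lemma}\label{vector}
Let $V$ be an invariant one-form of class $C^2$ with $V=O(r^{-1/2})$ and $\partial V=O(r^{-3/2})$. If $\Box V=0$, then $V=0$. Consequently $\Box:C^2_{3/2}\to C^0_{7/2}$ is an isomorphism on one-forms.
\end{lemma}

\begin{proof}
Since $g_0$ is Ricci-flat, $\nabla^\mu V_\mu$ is harmonic. It is bounded and decays, so it vanishes by (M2). The equation becomes $\nabla^\mu(dV)_{\mu\nu}=0$. Writing $dV=q\,{\rm vol}_\gamma$, this says that $Wq$ is constant. As $q$ is locally bounded and $W=0$ on the rods, $q=0$. Thus $V=du$, where $u$ is harmonic and $u=O(r^{1/2})=O(|\zeta|^{1/4})$. By (M2), $u$ is constant. The last statement follows from Lemma~\ref{index}.
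\end{proof}

\begin{proposition}\label{iso}
The derivative of (\ref{map}) with respect to $(p,h)$ at $(0,p_0,0)$ is an isomorphism from $\R^{n+2m}\times C^3_{3/2}$ to $C^1_{7/2}\times\R^{n+2m}$.
\end{proposition}

\begin{proof}
The derivative differs from $(\delta p,h)\mapsto(-\frac12Ph,0)$ by an operator of finite rank. The two finite-dimensional factors have equal dimension, so the index is zero by Lemma~\ref{index}. It remains to prove injectivity.

Let $(\delta p,h)$ lie in the kernel, and let $\delta$ denote the derivative at $\varepsilon=0$ along the family $(g_0+\varepsilon h)_{p_0+\varepsilon\delta p}$. The tensor $Ph$ is smooth with compact support. By Lemma~\ref{index}, this is a smooth family of rod metrics.

\medskip\noindent\emph{Step 1: the gauge term.} We have $\delta R_{\mu\nu}=\nabla_{(\mu}\delta\xi_{\nu)}$, where
\begin{equation}\label{dxi}
\delta\xi_\nu=\nabla^\mu h_{\mu\nu}-\tfrac12\nabla_\nu h^\mu{}_\mu .
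\end{equation}
The linearized Bianchi identity gives $\Box\,\delta\xi=0$. By Lemma~\ref{vector}, $\delta\xi=0$, and so $\delta R_{\mu\nu}=0$.

\medskip\noindent\emph{Step 2: passage to Weyl coordinates.} By the linearized equations, $\delta(*dW)$ is closed. Write it as $d(\delta z)$. The function $\delta z$ is smooth and even in the $x_j$. Since $\delta\ell_i=0$ for all $i$, we can choose it to vanish at every corner. Set
\[
V=\delta W\,\partial_W+\delta z\,\partial_z .
\]
The variation $\delta g-\Lie_Vg_0$ changes neither $W$ nor $*dW$. As $dW\neq0$ away from the corners, it preserves the conformal class of $\gamma$. In other words,
\begin{equation}\label{CR}
\text{the trace-free parts of }\Lie_V\gamma\text{ and }\delta\gamma\text{ agree}.
\end{equation}

Extend each chart across the rods by reflection. Then $V$ is smooth except possibly at the corners. At a corner, $\delta W$ and $\delta z$ are $O(|x|^2)$ while $|d\zeta|$ is comparable to $|x|$, so $V$ is bounded. A bounded solution of the first order equation (\ref{CR}) on a punctured disk is a distributional solution on the whole disk. The equation is elliptic with smooth data, so $V$ is smooth at the corners too. It commutes with the reflections, and so has smooth Cartesian components.

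At infinity $\delta W$ and $\delta z$ are $O(r^{1/2})$ and $|d\zeta|\sim r$. Hence $V=O(r^{-1/2})$, with the corresponding decay of its derivatives. It follows that $h'=h-\Lie_Vg_0$ lies in $C^k_{3/2}$ for all $k$.

Let $\delta'$ be the variation defined by $(\delta p,h')$. It solves the linearized Einstein equations and keeps the Weyl coordinates fixed. It also has $\delta'J=0$, because $V$ is tangent to the rods and vanishes at the corners.

\medskip\noindent\emph{Step 3: the maximum principle.} The forms $\delta'\tau_a$ are closed, so $\delta'\tau_a=d(\delta'\chi_a)$. By Lemma~\ref{near}, $\delta'\chi_a$ is constant along each axis. Its change across a horizon is $4\delta'J_{ia}/\pi=0$. We may therefore take $\delta'\chi_a=0$ on all axes.

The pair $(\delta'f,\delta'\chi)$ is a Jacobi field along the harmonic map. Its squared norm in the metric (\ref{target}) is
\[
N=({\rm tr}\,f^{-1}\delta'f)^2+{\rm tr}\,(f^{-1}\delta'f)^2+\frac{2f^{ab}\,\delta'\chi_a\,\delta'\chi_b}{\det f}.
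\]
The target has non-positive curvature, so the Jacobi equation implies that $N$ is subharmonic off the axis. By Lemma~\ref{near} and by (\ref{chi}), applied to $\delta'\chi_a$, the function $N$ is bounded and is $O(r^{-3})$. Hence $N=0$ by (M1).

\medskip\noindent\emph{Step 4: conclusion.} We now have $\delta'f=0$, $\delta'\tau=0$ and $\delta'W=0$. Thus $\delta'\omega^a$ is constant, and it vanishes by its decay. So $\delta'G_{AB}=0$. The equation for $d\sigma$ shows that $\delta'\sigma$ is constant, hence also zero. Therefore $\delta'g=0$.

Near the rod $I_j$ every metric of the family satisfies
\[
G(v_j,\cdot)=O(x_j^2),\qquad G(v_j,v_j)=\pm x_j^2\gamma_{jj}+O(x_j^4).
\]
Varying the first relation shows that $\delta v_j$ is a multiple of $v_j$. Varying the second shows that the multiple is zero. Hence $\delta p=0$, and $h=\Lie_Vg_0$. Now (\ref{dxi}) reads $\Box V=0$. Lemma~\ref{vector} gives $V=0$, and so $h=0$.
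\end{proof}

\subsection{The proof of Theorem \ref{main}}

By Proposition~\ref{iso} and the analytic implicit function theorem, the equation $\cE=0$ with prescribed $(\ell,J)$ has a unique solution $(p,h)$ near $(p_0,0)$. This solution is analytic in $(\alpha,\ell,J)$. By the regularity statement at the end of Appendix A, $h\in C^k_{3/2}$ for all $k$. The other requirements of Definition~\ref{def} are open, so $g$ is a rod metric.

Take the divergence of the trace reverse of (\ref{fixed}). Both the Einstein tensor and $H_{\mu\nu}$ are conserved, so
\[
\Box_g\xi_\mu+R_\mu{}^\nu[g]\,\xi_\nu=0 .
\]
The operator in this equation, as a map $C^2_{3/2}\to C^0_{7/2}$, depends continuously on $(p,h)$. It is invertible at $(p_0,0)$ by Lemma~\ref{vector}, and hence nearby. Thus $\xi=0$ and $g$ solves (\ref{egb}). This proves (a), (b) and (c).

In (d), the reflection maps each $v_i$ to $\pm v_i$. By averaging we can arrange that it maps $\varpi^i$ to $\pm\varpi^i$, with the same sign. The map (\ref{map}) is then equivariant, and the reflection acts on the data $(\ell,J)$ only by $J_{i\psi}\to-J_{i\psi}$. The claim follows from uniqueness. \qed

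\section{The EGB black rings}

\subsection{The static and the balanced solutions}

The solutions of Theorem~\ref{main} are balanced when the $n-m$ equations $\beta_i(\alpha,\ell,J)=1$ hold. The finite-dimensional implicit function theorem gives a criterion which involves Einstein gravity alone.

\begin{corollary}\label{balance}
Suppose that $g_0$ is balanced, and that at $\alpha=0$ the map $(\ell,J)\mapsto(\beta_i)$ has surjective derivative at $(\ell^0,J^0)$. Then for every small $\alpha$ the balanced solutions in Theorem~\ref{main} form a non-empty analytic family with $3m$ parameters.
\end{corollary}

\begin{corollary}\label{examples}
Each of the following vacuum solutions belongs to an analytic family of asymptotically flat EGB solutions, defined for all sufficiently small $|\alpha|$.
\begin{enumerate}
\item[(a)] Every asymptotically flat generalized Weyl black hole solution, in particular the static ring with any $0<a<b$. The EGB solutions are static, with diagonal $G_{AB}$.
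\item[(b)] Every non-extremal Myers-Perry black hole, with arbitrary spins.
\item[(c)] Every balanced Emparan-Reall ring and every non-extremal Pomeransky-Sen'kov ring.
\end{enumerate}
In cases (b) and (c) the EGB solutions are smooth on and outside the horizon, with no conical singularity. In case (c) the horizon is $S^2\times S^1$.
\end{corollary}

\begin{proof}
For (a), take $J=0$ and use both reflections in Theorem~\ref{main}(d). In (b) there is no finite axis, so there is nothing to balance. For (c), the uniqueness theorem of Section 3.1 shows that the nearby unbalanced rings are among the solutions $g(0,\ell,J)$. Along them, (\ref{betaPS}) gives
\[
\frac{\partial\ln\beta}{\partial\lambda}=-\frac1{1-\lambda^2}-\frac{c\nu(1-c^2)}{\Xi_+\Xi_-}<0 .
\]
By the chain rule the derivative of $\beta(0,\ell,J)$ is not zero, and Corollary~\ref{balance} applies.
\end{proof}

In isothermal coordinates on $B$, the solutions in (a) take the form assumed in \cite{KKR}. For $\nu=0$ the argument in (c) works within the subfamily $J_\psi=0$. It then gives singly spinning balanced rings of the kind studied in \cite{KKR23}.

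\subsection{The first law and the free energy}

Consider a family of these solutions with one horizon and with constant cone angles. Let $M$ be the ADM mass and $T=\kappa/2\pi$. Let $\cJ_a$ be the total angular momenta. They are Noether charges of the EGB action, and differ from the labels $J_a$ at order $\alpha$. The entropy is \cite{JM}
\[
S=\frac14\int_{\Sigma_h}(1+2\alpha R_{\Sigma_h}),
\]
where $\Sigma_h$ is the bifurcation surface. All these quantities are analytic in the parameters. Indeed, $S$ and $\cJ_a$ are horizon integrals. By the Hamiltonian constraint, $M$ is the ADM flux through a fixed large sphere plus a convergent integral of nonlinear terms of size $O(r^{-5})$.

We follow the derivation of the first law by Iyer and Wald \cite{IW}, but let $\alpha$ vary. Let $\Theta$ be the symplectic potential, $K$ the horizon generator, $\mathcal Q[K]$ its Noether charge form and $\epsilon$ the volume form. On shell, the Lagrangian form varies by $d\Theta+\delta\alpha\,L_{\rm GB}\,\epsilon/16\pi$. Their identity therefore acquires one more term:
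\[
d\big(\delta\mathcal Q[K]-i_K\Theta\big)=-\frac{\delta\alpha}{16\pi}L_{\rm GB}\,i_K\epsilon .
\]
Integrate this over a slice $t={\rm const}$ from which thin tubes around the conical axes have been removed. As in \cite{IW}, infinity and the horizon contribute $\delta M-\Omega^a\delta\cJ_a-T\delta S$. Since the cone angles are fixed, $g$ and $\delta g$ have smooth Cartesian components at the axes. The tubes therefore contribute nothing as their radius tends to zero. We obtain
\begin{equation}\label{first}
dM=TdS+\Omega^ad\cJ_a+\Psi\,d\alpha,\qquad \Psi=-\frac1{16\pi}\int_{t={\rm const}}d^4x\sqrt{-g}\,L_{\rm GB}.
\end{equation}
For solutions without conical singularities such relations are known \cite{KRT,RS}.

Suppose that $T$ and the non-zero $\Omega^a$ are coordinates on the family at fixed $\alpha$. By (\ref{first}), the free energy $\cG=M-TS-\Omega^a\cJ_a$ satisfies $\partial_\alpha\cG=\Psi$ and $M=(1-T\partial_T-\Omega^a\partial_{\Omega^a})\cG$. At $\alpha=0$ the quantity $\Psi$ is scale invariant, and so is homogeneous of degree zero in $(T,\Omega^a)$. Hence, at fixed $T$, $\Omega^a$ and cone angles,
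\begin{equation}\label{shift}
\cG=\cG_0+\alpha\Psi+O(\alpha^2),\qquad M=M_0+\alpha\Psi+O(\alpha^2),\qquad
\cJ_a=\cJ_{0a}-\alpha\frac{\partial\Psi}{\partial\Omega^a}+O(\alpha^2).
\end{equation}
Here and below $\Psi$ is evaluated on the vacuum solution, where $L_{\rm GB}$ is the Kretschmann scalar. The first relation is the prescription of Reall and Santos \cite{RS}. By Theorem~\ref{main} it is now the beginning of a convergent series. Appendix B evaluates $\Psi$ for the whole family (\ref{ring}).

\subsection{The conical excess of the static ring}

By (\ref{static0}), $T$ and $\beta$ are coordinates on the family of static rings. Combining (\ref{shift}) with (\ref{Psigen}) at $\lambda=c$ gives the following result.

\begin{proposition}
Put $c=(\beta^2-1)/(\beta^2+1)$. The static EGB black rings satisfy
\begin{gather}
M=\frac{3}{32\pi T^2}\frac{\beta^2}{\beta^2-1}+\alpha\Psi_{\rm st}(c)+O(\alpha^2),\label{Mstatic}\\
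\Psi_{\rm st}(c)=-\frac\pi4\Big[12+\frac6c+\frac{(1-c)^2}{c^2}\ln\frac{1+c}{1-c}\Big].
\end{gather}
\end{proposition}

Differentiating (\ref{Mstatic}) at fixed $M$ and $T$ gives, at $\alpha=0$,
\begin{equation}
\Big(\frac{\partial\ln\beta}{\partial\alpha}\Big)_{M,T}=\frac{c}{1-c}\,\frac{\Psi_{\rm st}(c)}{M}<0 .
\end{equation}
So a small positive coupling strictly reduces the conical excess, for every shape $0<c<1$. The reduction reported in \cite{KKR} was found at fixed coordinate lengths of the rods. The statement here compares solutions of equal mass and temperature.

\subsection{The minimal spin of the balanced ring}

By (\ref{bal0}), $T$ and $\Omega$ are coordinates on the whole family of singly spinning balanced rings. This includes the point $c=1/2$ where the thin and fat branches meet.

\begin{proposition}
Put $c=\Omega/\sqrt{\Omega^2+16\pi^2T^2}$. The singly spinning balanced EGB rings have free energy $\cG_0+\alpha\Psi_{\rm bal}+O(\alpha^2)$, where $\Psi_{\rm bal}=-\frac{3\pi}4(1-c)\mathcal B(c)$ and
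\begin{equation}\label{Bc}
\mathcal B(c)=1-\frac c2+\frac5{2c}+\frac2{1+c}+\frac{8c}{3(1-c^2)^2}+\frac{(1-c)^2(1+3c^2)}{12c^2}\ln\frac{1+c}{1-c}.
\end{equation}
For small fixed $\alpha/M$, the reduced spin has a local minimum near $c=1/2$, with value
\begin{equation}\label{jmin}
j^2_{\rm min}=\frac{27}{32}\Big[1-\Big(\frac{33}{64}\ln3-\frac5{144}\Big)\frac{\pi\alpha}{M}+O\Big(\frac{\alpha^2}{M^2}\Big)\Big].
\end{equation}
\end{proposition}

\begin{proof}
The first statement is (\ref{shift}) together with (\ref{Psigen}) at $\lambda=2c/(1+c^2)$. Since $\Omega\,\partial c/\partial\Omega=c(1-c^2)$, equations (\ref{bal0}) and (\ref{shift}) give
\[
j^2=\frac{(1+c)^3}{8c}\Big[1-\frac{3\alpha}M\big(\Psi_{\rm bal}+2c(1-c)\Psi_{\rm bal}'\big)+O\Big(\frac{\alpha^2}{M^2}\Big)\Big].
\]
The prefactor has a non-degenerate minimum $27/32$ at $c=1/2$. The minimum therefore persists, and its first order shift is found by setting $c=1/2$. There
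\[
\Psi_{\rm bal}+\tfrac12\Psi'_{\rm bal}=-\frac{3\pi}{16}\mathcal B'(\tfrac12),\qquad \mathcal B'(\tfrac12)=\frac5{81}-\frac{11}{12}\ln3 ,
\]
which gives (\ref{jmin}).
\end{proof}

The square bracket in (\ref{jmin}) is approximately $1-1.67\,\alpha/M$. Thus for small $\alpha>0$ there are regular black rings with less spin than any Emparan-Reall ring of the same mass, as observed numerically in \cite{KKR23}. Since $\mathcal B>0$, (\ref{first}) also shows that the entropy at fixed $M$ and $\cJ$ initially grows with $\alpha$ on both branches.

The non-uniqueness of five-dimensional black holes persists as well. Fix $j^2$ with $27/32<j^2<1$. Then $(M,\cJ)$ are local coordinates on each of the three vacuum branches: Myers-Perry black holes, thin rings and fat rings. They remain so for small $\alpha/M$. EGB theory therefore has three distinct regular black holes with the same mass and angular momenta.

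\section{Further remarks and conclusions}

We have shown that a non-extremal vacuum rod metric always extends to EGB theory, with the same number of parameters. The rod lengths (\ref{lJ}) and the horizon angular momenta label the nearby solutions. This is a local, gauge-fixed form of the uniqueness conjectured in \cite{KKR}. For small coupling, the existence of balanced solutions reduces to a finite-dimensional condition in Einstein gravity, which we checked for all non-extremal black rings.

The same criterion should apply to composite objects. For the black Saturn, in the notation of \cite{EF}, the cone angle at fixed $\kappa_i$ is proportional to $|1+\kappa_2\bar c_2|$, so its derivative does not vanish. Corollary~\ref{balance} then gives balanced EGB Saturns, provided Definition~\ref{def} holds for the slightly unbalanced vacuum solutions. Smoothness and causality of the balanced ones are established in \cite{CES}. We have not repeated that analysis away from balance.

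Several questions lie outside our method. Extremal horizons are excluded, and the allowed range of $\alpha$ is not claimed to be uniform as a ring becomes very thin or very fat. We do not prove that the branches end at a maximal coupling, nor that its thin ring limit agrees with the black string value. These findings of \cite{KKR} remain numerical. Whether a static ring can be balanced at large coupling is also left open.

\appendix

\section{Details on the elliptic theory}

We prove Lemma~\ref{index}. The spacetime may have cones, and its Wick rotation is complex. We therefore transfer the problem to an auxiliary Riemannian manifold, the moment-angle manifold of toric topology \cite{DJ}.

\medskip\noindent\emph{The manifold.} Give each rod $I_i$ its own circle, with angle $\vartheta_i$. Let $Z$ be obtained from $B\times T^{n+2}$ by collapsing the $i$-th circle over $I_i$. The coordinates $w_j=x_je^{i\vartheta_j}$, $y$ and the remaining angles make $Z$ a smooth manifold without boundary. Its end is $(\R^4\setminus\text{ball})\times T^n$. The torus and the reflection $\vartheta\to-\vartheta$ generate a compact group $\Gamma$ acting on $Z$.

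In each chart the expression
\[
\gamma^{-1}+\sum_j\gamma^{jj}x_j^{-2}\partial_{\vartheta_j}^2+\sum_{\text{other }i}\partial_{\vartheta_i}^2
\]
is a smooth positive definite inverse metric. Patching these with a partition of unity on $B$ gives a $\Gamma$-invariant Riemannian metric $\hat g$ with quotient metric $\gamma$. On the end it approaches the flat product at the rate $r^{-3/2}$.

\medskip\noindent\emph{The bundle.} Make the substitution
\[
d\phi^A\longmapsto\sum_i\iota_i\,v_i^A\,d\vartheta_i ,
\]
where $\iota_i=1$ for an axis and $\iota_i=-\sqrt{-1}$ for a horizon. In a chart, it sends the form $d\vartheta_j$ of Section 2.2 to $d\vartheta_j+a_j$. The $a_j$, and the images of the $ds^k$, are constant combinations of the differentials of those angles which do not collapse in the chart. The images of the $ds^k$ are independent, because the rod vectors span all Killing directions.

The Cartesian coframe is thus sent to five smooth independent complex one-forms:
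\[
dw_j+iw_ja_j,\qquad d\bar w_j-i\bar w_ja_j,\qquad dy,\qquad\text{the images of the }ds^k .
\]
Over the interior of $B$ their span does not depend on the chart, so by continuity they define a subbundle $E$ of $T^*Z\otimes\mathbb C$. Complex invariant one-forms and symmetric tensors correspond exactly to $\Gamma$-invariant sections of $E$ and ${\rm Sym}^2E$. The Cartesian components are the components in this frame, and they depend only on $(w,y)$.

Complex conjugation of the Lorentzian components acts on the Cartesian ones by conjugation combined with a reflection of the horizon angle. It preserves the function spaces and commutes with our operators. It is therefore enough to compute the index for complex tensors.

\medskip\noindent\emph{The comparison operator.} Choose a $\Gamma$-invariant Hermitian metric and a compatible invariant connection $D$ on the bundle, both trivial in the above frame near infinity. Let $b>0$ be an invariant function equal to $r^{-3/2}$ for large $r$. On flat $\R^4$ one has $-\Delta r^{-3/2}=\frac34r^{-7/2}$. We can therefore choose an invariant compactly supported function $U\ge0$ such that
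\[
(-\Delta_{\hat g}+U)\,b\ge c_0\,b^{7/3}\quad\text{on }Z,\qquad c_0>0 .
\]

Let $F\in C^k_{7/2}$, and solve $(D^*D+U)u=F$ with Dirichlet conditions on an invariant exhaustion of $Z$. The solutions are unique, hence invariant. Kato's inequality gives $(-\Delta_{\hat g}+U)|u|\le|F|$. The maximum principle then gives $|u|\le{\rm const}\,\|F\|\,b$, uniformly in the domain. By Schauder estimates a subsequence converges to a solution on $Z$. Rescaled Schauder estimates on $\R^4$ place this solution in $C^{k+2}_{3/2}$. The maximum principle also shows that a decaying solution of the homogeneous equation vanishes. Hence $D^*D+U$ is an isomorphism from $C^{k+2}_{3/2}$ to $C^k_{7/2}$.

\medskip\noindent\emph{The index.} In a chart, $P$ and $\Box$ act on components with principal part $g_0^{\mu\nu}\partial_\mu\partial_\nu$, while $-D^*D$ has principal part $\hat g^{\mu\nu}\partial_\mu\partial_\nu$. Only derivatives in $(w,y)$ occur. The difference of the two coefficient tensors is smooth and invariant. By the contravariant version of (\ref{normal}), it is a smooth combination of
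\[
\partial_{x_j}^2+x_j^{-2}\partial_{\vartheta_j}^2,\qquad\text{products of two of }\{x_j\partial_{x_j},\partial_y\},\qquad\partial_{\vartheta_j}\partial_{\vartheta_k}.
\]
Its projection to $B$ is $\gamma^{-1}-\gamma^{-1}=0$. This forces the coefficient of the first tensor to be divisible by $x_j^2$. The difference is therefore $c^{jk}\partial_{\vartheta_j}\partial_{\vartheta_k}$ with smooth $c^{jk}$, which are $O(r^{-7/2})$ at infinity.

The operator $c^{jk}\Lie_{\partial_{\vartheta_j}}\Lie_{\partial_{\vartheta_k}}$ has this principal part and annihilates invariant tensors. On such tensors, $P$ and $\Box$ thus differ from $-(D^*D+U)$ by first order operators. These have smooth coefficients and are of the form $O(r^{-5/2})\partial+O(r^{-7/2})$ at infinity. By the Arzel\`a-Ascoli theorem they are compact from $C^{k+2}_{3/2}$ to $C^k_{7/2}$. The index is therefore zero, and Schauder estimates give the regularity statement. \qed

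\medskip\noindent\emph{Regularity for the nonlinear equation.} Add to (\ref{fixed}) the appropriate multiple of $c^{jk}\Lie_{\partial_{\vartheta_j}}\Lie_{\partial_{\vartheta_k}}h=0$. In each chart this gives a second order system for functions of $(w,y)$. For small $(\alpha,p-p_0,h)$, the principal part of its linearization is uniformly close to $-\frac12\hat g^{\mu\nu}\partial_\mu\partial_\nu$, so the system is strongly elliptic. If $h\in C^3_{3/2}$ is a solution, its first derivatives solve a linear strongly elliptic system with $C^{1,1/2}$ coefficients. Repeated Schauder estimates, rescaled on the end, give $h\in C^k_{3/2}$ for all $k$.

\section{The curvature of the vacuum ring}

The curvature of (\ref{ring}) has been studied before \cite{PP}. We derive a form of the Kretschmann scalar which is easy to integrate. Put
\[
u=1/\lambda,\qquad X=x+u,\qquad Y=y+u,\qquad D=X-Y,\qquad Q(x)=\textstyle\sum_kq_kX^k .
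\]
The roots of this cubic in $X$ are $X_h=u-1/c$ and $X_\pm=u\pm1$. If $e_1,e_2,e_3$ are their elementary symmetric functions, then $q_3=-c$, $q_1=-ce_2$ and $q_0=ce_3$.

We use the orthonormal frame $(0,\varphi,\psi,X,Y)$ displayed in (\ref{ring}), and measure curvatures in units of $D^2/(\lambda R^2X)$. Let $e^{U_i}$, $i=0,\varphi,\psi$, be the scale factors of the first three frame forms. Without rotation, the sectional curvatures are $K_{ij}=-\nabla U_i\cdot\nabla U_j$, and $R^i{}_{aib}=-e^{-U_i}\nabla_a\nabla_be^{U_i}$ for $a,b\in\{X,Y\}$. The Kaluza-Klein field in the time direction adds $k_0=q_0D^2/(4X^2Y^2)$ to $K_{0\varphi}$ and $K_{0Y}$, and $-3k_0$ to $K_{\varphi Y}$. Define
\[
k_1=\frac{q_1}{4X}-\frac{q_3X}4,\quad k_2=k_1+\frac{q_3D}2,\quad k_3=\frac{q_0}{2X^2},\quad k_4=\frac{q_0}{2XY},\quad
\Sigma=\sum_{l=1}^4k_l=\frac{X^2Q(y)-Y^2Q(x)}{2X^2YD}.
\]
With $d_i=K_{iY}-K_{iX}$ and $o_i=R^i{}_{XiY}$ (no sum), one finds
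\begin{gather*}
K_{0\varphi}=k_1+k_3,\qquad K_{0\psi}=k_2+k_4,\qquad K_{\varphi\psi}=-k_1-k_4,\qquad K_{XY}=k_2+k_3,\\
d_0=-\frac{X^2Q(y)+Y^2Q(x)}{X^2YD}+k_1-k_2+k_3-k_4,\qquad d_\psi-d_\varphi=3(k_2-k_1+k_3-k_4),\\
o_0^2=-\frac{Q(x)Q(y)}{X^2D^2},\qquad o_\varphi=o_\psi=-\frac{o_0}2 .
\end{gather*}
Ricci flatness gives $d_0+d_\varphi+d_\psi=0$ and $K_{iX}+K_{iY}=-\sum_{j\ne i}K_{ij}$.

The remaining components carry a single index $0$. They are in the ratios
\[
R_{X\varphi X0}:R_{Y\varphi Y0}:R_{\psi\varphi\psi0}=1:-2:1,\qquad
R_{X\varphi Y0}:R_{Y\varphi X0}:R_{XY\varphi0}=1:2:-1,
\]
with $R_{X\varphi X0}^2=k_0Q(y)/D^2$ and $R_{X\varphi Y0}^2=-k_0Y^2Q(x)/(X^2D^2)$. Together they contribute $48(k_3-k_4)\Sigma$ to the Kretschmann scalar.

Now add four times the squares of the ten sectional curvatures, and $8\sum_io_i^2$. The poles at the ergosurface $Y=0$ cancel, and we obtain
\begin{equation}
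R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=\frac{6D^4}{\lambda^2R^4X^2}\Big[3k^2+q_3Dk+\frac34q_3^2D^2+\Big(\frac{q_0}{X^2}+q_3Y\Big)\frac{Q(x)}{X^2}\Big],
\end{equation}
where $k=k_1+k_2+2k_3$. The square bracket equals $c^2\mathcal P$, with
\begin{align*}
\mathcal P={}&2Y^2-Y\Big(X+e_1+\frac{e_2}X-\frac{3e_3}{X^2}\Big)+\frac34X^2+\frac{e_2}2-\frac{2e_3}X\\
&+\frac{3e_2^2+4e_1e_3}{4X^2}-\frac{4e_2e_3}{X^3}+\frac{4e_3^2}{X^4}.
\end{align*}

In the coordinates of (\ref{ring}), $\sqrt{-g}=\lambda R^4X/D^4$. Including the periods of the two angles,
\[
\Psi=-\frac{3\pi}2\,\frac{c^2X_-}{(1-c)^2}\int_{X_-}^{X_+}\frac{dX}X\int_{X_h}^{X_-}\mathcal P\,dY .
\]
The integrand is a Laurent polynomial, and term by term integration gives
\begin{align}
\Psi=-\frac{3\pi}2\,\frac{cX_-}{1-c}\bigg[&3u+(X_h+X_-)\Big(\frac{uX_h}{X_+X_-}-2\Big)-\frac{2X_h}3\Big(2+\frac{u^2}{X_+X_-}\Big)\nonumber\\
&+\frac{2uX_h^2}{3X_+^2X_-^2}+\frac{X_h^2+X_hX_-+X_-^2}6\,\ln\frac{X_+}{X_-}\bigg].\label{Psigen}
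\end{align}
The static ring has $u=1/c$ and $X_h=0$, which gives $\Psi_{\rm st}$. The balanced ring has $X_\pm=(1\pm c)^2/2c$ and $X_h=-(1-c^2)/2c$, which gives (\ref{Bc}).

As a check, let $c\to0$ at any fixed ratio $\lambda/c$. Then (\ref{Psigen}) gives $\Psi\sim-2\pi/c$. This is the value for a boosted black string of radius $r_0=cR$ and length $2\pi R$, whose Kretschmann scalar is $12r_0^2/r^6$.

\begin{thebibliography}{99}\small
\bibitem{MP} R.~C.~Myers and M.~J.~Perry, Annals Phys. {\bf 172} (1986) 304.
\bibitem{ER} R.~Emparan and H.~S.~Reall, Phys. Rev. Lett. {\bf 88} (2002) 101101 [hep-th/0110260].
\bibitem{PS} A.~A.~Pomeransky and R.~A.~Sen'kov, \emph{Black ring with two angular momenta}, hep-th/0612005.
\bibitem{EF} H.~Elvang and P.~Figueras, JHEP {\bf 05} (2007) 050 [hep-th/0701035].
\bibitem{ERWeyl} R.~Emparan and H.~S.~Reall, Phys. Rev. D {\bf 65} (2002) 084025 [hep-th/0110258].
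\bibitem{Harmark} T.~Harmark, Phys. Rev. D {\bf 70} (2004) 124002 [hep-th/0408141].
\bibitem{HY} S.~Hollands and S.~Yazadjiev, Commun. Math. Phys. {\bf 283} (2008) 749 [arXiv:0707.2775].
\bibitem{KWY} M.~Khuri, G.~Weinstein and S.~Yamada, \emph{Stationary vacuum black holes in 5 dimensions}, arXiv:1711.05229.
\bibitem{BD} D.~G.~Boulware and S.~Deser, Phys. Rev. Lett. {\bf 55} (1985) 2656.
\bibitem{KKR} B.~Kleihaus, J.~Kunz and E.~Radu, \emph{Generalized Weyl solutions in $d=5$ Einstein-Gauss-Bonnet theory: the static black ring}, JHEP {\bf 02} (2010) 092 [arXiv:0912.1725].
\bibitem{KKR23} B.~Kleihaus, J.~Kunz and E.~Radu, \emph{Phases of rotating black objects in $d=5$ Einstein-Gauss-Bonnet theory}, Universe {\bf 9} (2023) 156 [arXiv:2303.12471].
\bibitem{BR} Y.~Brihaye and E.~Radu, Phys. Lett. B {\bf 661} (2008) 167 [arXiv:0801.1021].
\bibitem{CLZ} B.~Chen, P.-C.~Li and C.-Y.~Zhang, \emph{Einstein-Gauss-Bonnet black rings at large $D$}, arXiv:1805.03345.
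\bibitem{MLL} L.~Ma, Y.-Z.~Li and H.~L\"u, \emph{$D=5$ rotating black holes in Einstein-Gauss-Bonnet gravity: mass and angular momentum in extremality}, arXiv:2009.00015.
\bibitem{Laporte} C.~Laporte, \emph{Rotating black hole thermodynamics at NNLO in higher-curvature gravity}, arXiv:2611.24874.
\bibitem{SS} C.~Sharma and S.~Sarkar, \emph{Uniqueness of static black holes in Lovelock gravity}, arXiv:2610.23133.
\bibitem{AKW} A.~Adam, S.~Kitchen and T.~Wiseman, \emph{A numerical approach to finding general stationary vacuum black holes}, arXiv:1105.6347.
\bibitem{FW} P.~Figueras and T.~Wiseman, \emph{On the existence of stationary Ricci solitons}, arXiv:1610.06178.
\bibitem{Weinstein} G.~Weinstein, Commun. Pure Appl. Math. {\bf 43} (1990) 903.
\bibitem{HK} C.~D.~Hodgson and S.~P.~Kerckhoff, J. Diff. Geom. {\bf 48} (1998) 1.
\bibitem{Maison} D.~Maison, Gen. Rel. Grav. {\bf 10} (1979) 717.
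\bibitem{ERrev} R.~Emparan and H.~S.~Reall, Class. Quant. Grav. {\bf 23} (2006) R169 [hep-th/0608012].
\bibitem{CHT} Y.~Chen, K.~Hong and E.~Teo, \emph{Unbalanced Pomeransky-Sen'kov black ring}, arXiv:1108.1849.
\bibitem{CS} P.~T.~Chru\'sciel and S.~J.~Szybka, \emph{Stable causality of the Pomeransky-Senkov black holes}, arXiv:1010.0213.
\bibitem{JM} T.~Jacobson and R.~C.~Myers, Phys. Rev. Lett. {\bf 70} (1993) 3684 [hep-th/9305016].
\bibitem{IW} V.~Iyer and R.~M.~Wald, Phys. Rev. D {\bf 50} (1994) 846 [gr-qc/9403028].
\bibitem{KRT} D.~Kastor, S.~Ray and J.~Traschen, \emph{Smarr formula and an extended first law for Lovelock gravity}, arXiv:1005.5053.
\bibitem{RS} H.~S.~Reall and J.~E.~Santos, \emph{Higher derivative corrections to Kerr black hole thermodynamics}, arXiv:1901.11535.
\bibitem{CES} P.~T.~Chru\'sciel, M.~Eckstein and S.~J.~Szybka, \emph{On smoothness of Black Saturns}, arXiv:1007.3668; S.~J.~Szybka, \emph{Stable causality of Black Saturns}, arXiv:1102.3942.
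\bibitem{DJ} M.~W.~Davis and T.~Januszkiewicz, Duke Math. J. {\bf 62} (1991) 417.
\bibitem{PP} V.~Pravda and A.~Pravdov\'a, \emph{WANDs of the black ring}, gr-qc/0501003.
\end{thebibliography}

\end{document}
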